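# A short proof of the degree formula for singular $N$-mean field equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmedou, Tang and Wang computed the Leray–Schauder degree of the singular Dirichlet $N$-mean field equation by determining the homotopy type of the low sublevels of its energy. We give a short proof of their formula, including the a priori bound, that does not use these sublevels. We multiply the weight by $e^{-\tau\varphi}$, with $\varphi$ a Morse function and $\tau$ large. The generating series of the degree then splits into local factors, one for each critical point of $\varphi$. Applying this product formula to a ball determines all the factors.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain, and let $P=\{p_1,\dots,p_m\}\subset\Omega$ consist of $m\ge0$ distinct points. A *weight* is a function
$$H(x)=h(x)\prod_{i=1}^m|x-p_i|^{N\alpha_i},\qquad h\in C^1(\overline\Omega),\quad \min h>0,\quad -1<\alpha_i\le0 .$$
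Put $E=W_0^{1,N}(\Omega)$, $A=-\Delta_N:E\to E^*$ and $M(u)=\int_\Omega He^u$. The weak solutions of
$$-\Delta_Nu=\rho\,\frac{He^u}{M(u)}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega \tag{1}$$
are the fixed points of $K_\rho(u)=A^{-1}(\rho He^u/M(u))$. Set
$$\omega=|\mathbb S^{N-1}|,\qquad c_N=\omega\Big(\frac{N^2}{N-1}\Big)^{N-1},\qquad \beta_i=(1+\alpha_i)^{N-1},\qquad \beta_I=\sum_{i\in I}\beta_i,$$
$$\Sigma=c_N\{\ell+\beta_I:\ \ell\in\mathbb N_0,\ I\subset\{1,\dots,m\},\ \ell+|I|>0\}.$$

**Theorem** (Ahmedou–Tang–Wang [1, Theorem 1.1]). *Let $\rho\in[0,\infty)\setminus\Sigma$. The solutions of (1) are bounded in $E$, so the Leray–Schauder degree $d_\rho$ of $\mathrm{Id}-K_\rho$ on large balls of $E$ is defined. We have $d_0=1$. If $r=\rho/c_N>0$ and $k_I=\lfloor r-\beta_I\rfloor$, then*
$$d_\rho=\sum_{I:\ \beta_I<r}(-1)^{|I|}\binom{k_I-\chi(\Omega)+m}{k_I}. \tag{2}$$
*In particular, $d_\rho$ does not depend on $h$ or on the positions of the $p_i$. Solutions need not be isolated or nondegenerate.*

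**Previous work.** For $N=2$ the formula is due to Chen and Lin [4, 5], who carried out a program of Li [11] by means of sharp multi-bubble estimates. Malchiodi [13] gave a Morse-theoretic derivation for the regular equation on closed surfaces. For general $N$ and $m=0$, Esposito and Morlando [7] proved the a priori bound.

To my knowledge, the only previous proof for $N\ge3$ is that of [1]. It has four parts:

1. compactness, where boundary blow-up is excluded using a uniqueness theorem for measure data;
2. an identity between the degree and the Euler characteristic of energy sublevels, proved by deformation lemmas and a nonsmooth finite-dimensional reduction;
3. a homotopy equivalence between low sublevels and weighted barycenter spaces;
4. the computation of the Euler characteristic of those spaces.

Ahmedou, Hu, Wang and Zhang [2] later treated positive exponents, taking the theorem and part 2 as inputs.

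**What is new.** The contribution is the proof, which uses no result of [1] or [2].

- Parts 2–4 are replaced by a product formula over the critical points of a Morse function (Proposition 7). It follows from one Pohozaev estimate and one homotopy.
- No local factor is computed by hand. The factors at minima are read off from the ball, and the others follow by creating a pair of critical points.
- In part 1, boundary blow-up is excluded in a few lines by choosing a good sphere (Lemma 1). No measure-data theory is needed.

The separate theorem of [1] on the homotopy type of sublevels is neither used nor reproved.

**Borrowed ideas.** The interior blow-up analysis follows the scheme of [3, 11, 7, 1], with Talenti's level-set inequality [17]. Lemma 1 is a Courant–Lebesgue type argument. Shifting the center in a boundary Pohozaev identity comes from [15, 7]. The factor $e^{-\tau\varphi}$ is suggested by Witten's deformation [19]. Two further devices appear in [2]: passing to $-\Delta_Nu=\lambda He^u$ with small $\lambda$ to multiply degrees on a disconnected domain, and using the Pohozaev obstruction to evaluate the degree on a ball.

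## 2. Classical tools

Put $\theta(p_i)=1+\alpha_i$, $\theta(p)=1$ for $p\notin P$, and $\beta(p)=\theta(p)^{N-1}$. Functions on $\Omega$ are extended by zero, and $\nu$ denotes the outer normal. We write $B_R=B_R(p)$ when the center is clear.

**(T1) The operator.** The map $A$ is a homeomorphism, obeys the weak comparison principle, and satisfies $\langle Au-Av,u-v\rangle\ge c\|u-v\|_E^N$. If $u_j\rightharpoonup u$ in $E$, Trudinger's inequality gives $e^{u_j}\to e^u$ in every $L^q$, $q<\infty$. Hence $He^{u_j}\to He^u$ in $L^1$ and in $E^*$, and $K_\rho$ is compact on bounded sets.

**(T2) Regularity** [6, 12, 18]. A bounded weak solution of $-\Delta_Nu=f$ with $f$ bounded is locally $C^{1,\gamma}$, with bounds depending only on the sup norms and the sets involved. This holds up to smooth boundary portions on which $u=0$.

**(T3) Isolated singularities** [16, 10]. Let $U\ge0$ be $N$-harmonic in a punctured ball about $p$. Suppose its flux $-\int_{\partial B_R}|\nabla U|^{N-2}\partial_\nu U$ equals $\omega a^{N-1}$, with $a>0$. Then, as $x\to p$,
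$$U=a\log\frac1{|x-p|}+O(1),\qquad \nabla U=-a\frac{x-p}{|x-p|^2}+o\Big(\frac1{|x-p|}\Big).$$

**(T4) The fixed point index** [8]. Let $T$ be continuous and compact on bounded sets. A compact, relatively open subset $\mathcal F$ of its fixed point set has an *index*: the degree of $\mathrm{Id}-T$ on a small neighborhood of $\mathcal F$. The index is additive, and it is multiplicative for product maps. It is unchanged when $T$ is restricted to a closed subspace containing its range. For a compact homotopy $T_s$, all slices of a compact, relatively open subset of $\{(s,u):T_su=u\}$ have the same index.

**(T5) Morse functions.** Let $q_k(y)=-y_1^2-\dots-y_k^2+y_{k+1}^2+\dots+y_N^2$. Call $\varphi\in C^\infty(\overline\Omega)$ *adapted* to $(\Omega,P)$ if:

- $\partial_\nu\varphi>0$ on $\partial\Omega$;
- $\varphi(x)=\varphi(z)+q_{k(z)}(x-z)$ near each critical point $z$;
- each $p_i$ is a critical point with $k(p_i)=0$.

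Adapted functions exist. Prescribe $\varphi$ near $\partial\Omega\cup P$ and extend it to a Morse function. At each new critical point take an orientation-preserving Morse chart, which is possible because $q_k$ is even in $y_1$. By the disc theorem [9, Chapter 8], the germ of this coordinate change extends to a diffeomorphism supported in a small ball. Composing $\varphi$ with these diffeomorphisms gives the normal forms.

The Poincaré–Hopf theorem gives $\sum_z(-1)^{k(z)}=\chi(\Omega)$.

For $0\le k<N$, a pair of critical points of indices $k$ and $k+1$ can be created near any regular point [14, Lemma 8.2]. Starting from $|x|^2$, we obtain an adapted function on the unit ball with exactly three critical points, of indices $0$, $k$ and $k+1$.

## 3. Concentration

Given a *coefficient* $\lambda\ge0$ and $u\in E$, we write $f=\lambda He^u$ and call $\int_\Omega f$ the *mass*. We call $u$ a *solution* if $Au=f$, and a *subsolution* if $u\ge0$ and $Au\le f$. Solutions are subsolutions, by comparison. Put
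$$\mathcal E(R)=\int_{\partial B_R}\big(|\nabla u|^N+f\big).$$

**Lemma 1 (good spheres).** *Let $u$ be a subsolution of mass at most $\rho$, and let $p\in\overline\Omega$.*

*(a) For each $\varepsilon>0$, a positive measure set of radii $R\in(\varepsilon,2\varepsilon)$ satisfies $\sup_{\partial B_R}u+\mathcal E(R)\le C_\varepsilon$.*

*(b) If $p\in\partial\Omega$ and $\varepsilon<\varepsilon_0$, a positive measure set of radii $R\in(\varepsilon,\sqrt\varepsilon)$ satisfies $R\,\mathcal E(R)\le C/|\log\varepsilon|$.*

*The constants depend on $\Omega$ and $\rho$, but not on $u$, $\lambda$ or $H$.*

*Proof.* Let $v=\log(1+u)$. Testing with $1-(1+u)^{1-N}$ gives $(N-1)\int|\nabla v|^N\le\rho$. Spheres have dimension $N-1<N$, so Morrey's inequality gives, for almost every $R$,
$$\big(\operatorname{osc}_{\partial B_R}v\big)^N\le CR\int_{\partial B_R}|\nabla v|^N. \tag{3}$$

(a) By Poincaré's inequality, $\int(v^N+|\nabla v|^N+f)\le C$. So the same integral over $\partial B_R$ is at most $C/\varepsilon$ for a positive measure set of $R\in(\varepsilon,2\varepsilon)$. Then (3) bounds $v$ on $\partial B_R$, and $|\nabla u|=e^v|\nabla v|$ gives the claim.

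(b) Since $\int_\varepsilon^{\sqrt\varepsilon}dR/R=\frac12|\log\varepsilon|$, a positive measure set of radii satisfies $R\int_{\partial B_R}(|\nabla v|^N+f)\le C/|\log\varepsilon|$. The function $v$ vanishes on an open part of $\partial B_R$, so (3) gives $v\le C$ on $\partial B_R$. Conclude as in (a). ∎

Now consider a sequence of subsolutions $u_j$, with $f_j=\lambda_jH_je^{u_j}$ and masses at most $\rho$. The points and exponents are fixed, and $\log h_j$ is bounded in $C^1(\overline\Omega)$. Note that $\lambda_j\le\rho/\int H_j\le C$. After passing to a subsequence, $f_j\,dx\rightharpoonup\mu$ as measures on $\overline\Omega$. Define the finite set
$$S=\{p\in\overline\Omega:\ \mu(\{p\})\ge\omega(N\theta(p))^{N-1}\}.$$

**Lemma 2.** *Every subsolution is bounded. The $u_j$ are uniformly bounded on compact subsets of $\overline\Omega\setminus S$.*

*Proof.* Let $p\notin S$ and $\theta=\theta(p)$. We bound $u_j$ near $p$ for large $j$. The first assertion then follows by taking a constant sequence.

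Choose $b>1/\theta$ and $\varepsilon>0$ so that $\overline B_{2\varepsilon}\cap P\subset\{p\}$ and $\int_{B_{2\varepsilon}}f_j\le\omega(N/b)^{N-1}$ for large $j$. With $R=R_j$ from Lemma 1(a), the function $w=(u_j-C_\varepsilon)^+\mathbf 1_{B_R}$ belongs to $E$. For $y\ge0$ put
$$V(y)=|\{w>y\}|,\qquad F(y)=\int_{\{w>y\}}f_j .$$
Testing with $\psi=\min\{(w-y)^+,\eta\}$ gives $\int|\nabla\psi|^N\le\eta F(y)$. The sharp $W^{1,1}$ Sobolev inequality and Hölder's inequality yield
$$\omega N^{N-1}\eta^NV(y+\eta)^{N-1}\le\Big(\int|\nabla\psi|\Big)^N\le\eta F(y)\big(V(y)-V(y+\eta)\big)^{N-1}.$$
Letting $\eta\to0$, we obtain
$$\omega(NV)^{N-1}\le F\,(-V')^{N-1}\quad\text{a.e.} \tag{4}$$

Thus $-V'\ge bV$. As $V$ is nonincreasing, $V(y)\le|\Omega|e^{-by}$. So $e^{u_j}$ is bounded in $L^q(B_R)$ for some $q>1/\theta$. Also, $H_j$ is bounded in $L^{q_1}(B_R)$ whenever $1/q_1>1-\theta$. We can therefore arrange $1/q+1/q_1<1$, and Hölder's inequality gives $F\le CV^{(N-1)\kappa}$ for some $\kappa>0$.

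Now (4) gives $(V^\kappa)'\le-c$ almost everywhere on $\{V>0\}$. Hence $V(y)=0$ for $y\ge C$, and $u_j\le C_\varepsilon+C$ on $B_\varepsilon$. ∎

**Lemma 3 (Pohozaev identity).** *Let $u$ be a subsolution with $-\Delta_Nu=f$ in $\Omega\cap B_{R_0}$. Let $X(x)=a(x-p)+b$, with $a\in\mathbb R$ and $b\in\mathbb R^N$, vanish on $P\cap B_{R_0}$. Put $\Pi=|\nabla u|^{N-2}\nabla u\otimes\nabla u-\frac1N|\nabla u|^N\mathrm{Id}$. For almost every $R<R_0$,*
$$\int_{\Omega\cap B_R}(Na+X\cdot\nabla\log H)f=\int_{\partial(\Omega\cap B_R)}(\Pi X+fX)\cdot\nu. \tag{5}$$
*On $\partial\Omega$ the last integrand equals $(\frac{N-1}N|\nabla u|^N+f)\,X\cdot\nu$. In particular, if $X\cdot\nu\le0$ on $\partial\Omega\cap B_R$, then*
$$\int_{\Omega\cap B_R}(Na+X\cdot\nabla\log H)f\le\mathcal E(R)\max_{\partial B_R}|X|. \tag{6}$$

*Proof.* By Lemma 2 and (T2), $u$ is $C^1$ on $(\overline\Omega\cap B_{R_0})\setminus P$. With $f$ frozen, $u$ minimizes the convex functional $\int(\frac1N|\nabla v|^N-fv)$ under perturbations supported in $\Omega\cap B_{R_0}$. Inner variations therefore give $\operatorname{div}\Pi=-f\nabla u$ in distributions away from $P$.

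Since $\Pi$ is trace free and $\nabla f=f\nabla u+f\nabla\log H$, the continuous field $Y=\Pi X+fX$ has divergence $(Na+X\cdot\nabla\log H)f$. Apply the divergence theorem for a radius $R$ such that $\partial B_R$ is transverse to $\partial\Omega$ and avoids $P$. A point $p_i$ contributes nothing: $|Y|/|x-p_i|$ is integrable, so $\int_{\partial B_\eta(p_i)}|Y|\to0$ along a sequence $\eta\to0$.

The last two assertions follow from $\nabla u=(\partial_\nu u)\nu$ on $\partial\Omega$ and from $|\Pi X|\le|\nabla u|^N|X|$. ∎

**Proposition 4.** *Suppose that $-\Delta_Nu_j=f_j$ in the intersection of $\Omega$ with a fixed neighborhood of $S$.*

*(a) If $S=\varnothing$, then $(u_j)$ is bounded in $E$.*

*(b) If $S\ne\varnothing$, then $\lambda_j\to0$.*

*(c) If $\lambda_j\to0$, then $\mu=c_N\sum_{p\in S}\beta(p)\delta_p$.*

*Proof.* Part (a) follows from Lemma 2 and $\int|\nabla u_j|^N\le\int f_ju_j$.

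We next show that $S\subset\Omega$. Let $p\in S\cap\partial\Omega$, let $\varepsilon$ be small, and take $R=R_j$ from Lemma 1(b). On $\partial\Omega\cap B_R$ we have $(x-p)\cdot\nu(x)\le C_1R^2$ and $\nu(p)\cdot\nu(x)\ge\frac12$. So the field
$$X=x-p-2C_1R^2\nu(p)$$
satisfies $X\cdot\nu\le0$ there. Moreover, $|X|\le2R$ and $N+X\cdot\nabla\log H_j\ge1$ on $\overline\Omega\cap\overline B_R$. By (6),
$$\int_{B_\varepsilon}f_j\le2R\,\mathcal E(R)\le C/|\log\varepsilon| .$$
Letting $j\to\infty$ and then $\varepsilon\to0$ gives $\mu(\{p\})=0$, a contradiction.

For $p\in S$, write $\theta=\theta(p)$ and $\mu(\{p\})=\omega a^{N-1}$, so that $a\ge N\theta$. Fix a ball $B\Subset\Omega$ about $p$ in which the equation holds and whose closure contains no other point of $S\cup P$.

(b) Choose $\varepsilon_j\to0$ with $\int_{B_{\varepsilon_j}}f_j\to\omega a^{N-1}$. Let $w_j\in W_0^{1,N}(B)$ solve $-\Delta_Nw_j=f_j\mathbf 1_{B_{\varepsilon_j}}$. By comparison, $0\le w_j\le u_j$. By Lemma 2 and (T2), a subsequence converges in $C^1_{\rm loc}(B\setminus\{p\})$ to an $N$-harmonic function $U\ge0$ with flux $\omega a^{N-1}$. Fatou's lemma and (T3) give
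$$\liminf\int_BH_je^{u_j}\ge c\int_B|x-p|^{N\theta-N-a}=\infty .$$
The masses are bounded, so $\lambda_j\to0$ along this subsequence. The argument applies to every subsequence, which proves (b).

(c) By Lemma 2, $\mu$ is supported in $S$. Let $p\in S$. A subsequence of $u_j$ converges in $C^1_{\rm loc}(B\setminus\{p\})$ to an $N$-harmonic function $U\ge0$ with flux $\omega a^{N-1}$. Apply (5) with $X=x-p$, for which $N+X\cdot\nabla\log H_j=N\theta+O(R)$. Let $j\to\infty$ and then $R\to0$. By (T3),
$$N\theta\,\omega a^{N-1}=\frac{N-1}N\,\omega a^N .$$
Hence $a=N^2\theta/(N-1)$ and $\mu(\{p\})=c_N\theta^{N-1}$. ∎

## 4. The generating series

Suppose solutions $u_j$ have bounded masses and $\|u_j\|_E\to\infty$. By Proposition 4, a subsequence of the masses converges to a point of $\Sigma$. This proves the a priori bound in the theorem. The bound is locally uniform in $\rho\notin\Sigma$ and uniform along segments of functions $h$. Hence $d_\rho$ is locally constant on $[0,\infty)\setminus\Sigma$ and independent of $h$. Also $d_0=1$, since $K_0=0$.

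Let $\Lambda$ be the set of nonnegative integer combinations of $1,\beta_1,\dots,\beta_m$. It is locally finite and closed under addition, and $\Sigma\subset c_N\Lambda$. Define a formal series with integer coefficients by
$$G(\Omega,P)=\sum_{\sigma\in\Lambda}a_\sigma t^\sigma,\qquad\text{where}\quad d_{c_Nr}=\sum_{\sigma<r}a_\sigma\quad\text{for all } r\in(0,\infty)\setminus\Lambda .$$
We keep the same $\Lambda$ for the auxiliary problems below, whose exponents are among $0,\alpha_1,\dots,\alpha_m$. We shall prove
$$G(\Omega,P)=(1-t)^{\chi(\Omega)-m}\prod_{i=1}^m(1-t^{\beta_i}). \tag{7}$$

**Lemma 5 (the ball).** *Give the origin the exponent $\alpha$, and let $\beta=(1+\alpha)^{N-1}$. Then $G(B_1(0),\{0\})=1-t^\beta$. In particular, $G(B_1(0),\varnothing)=1-t$.*

*Proof.* For $\rho<c_N\beta=\min\Sigma$ we have $d_\rho=d_0=1$. Now take $H=|x|^{N\alpha}$, and let $u$ solve (1) with $\rho>0$. Then $\rho=\int_{\partial B_1}|\nabla u|^{N-1}$. Identity (5) with $X=x$ and $R>1$, followed by Hölder's inequality, gives
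$$N(1+\alpha)\rho\ge\frac{N-1}N\int_{\partial B_1}|\nabla u|^N\ge\frac{N-1}N\,\rho\,\Big(\frac\rho\omega\Big)^{1/(N-1)}.$$
This says that $\rho\le c_N\beta$. So $d_\rho=0$ for $\rho>c_N\beta$. ∎

The next lemma removes the nonlocal normalization.

**Lemma 6.** *Fix $H$ and $\rho\in(0,\infty)\setminus\Sigma$. For all small $\lambda>0$, the set of fixed points of $u\mapsto A^{-1}(\lambda He^u)$ with mass at most $\rho$ has index $d_\rho$.*

*Proof.* By Proposition 4(c), if $\lambda$ is small, no solution with coefficient at most $\lambda$ has mass exactly $\rho$. Consider the homotopy
$$u\mapsto A^{-1}\Big(\frac{\rho He^u}{\max\{M(u),s\}}\Big),\qquad0\le s\le\rho/\lambda,$$
which starts at $K_\rho$. A fixed point with $M(u)\ge\rho/\lambda$ would have mass $\rho$ and coefficient at most $\lambda$. So all fixed points lie in the open set $\{\lambda M<\rho\}$.

Their coefficients are therefore at least $\lambda$, and their masses are at most $\rho$. By Proposition 4(a) and (b), they are bounded. At $s=\rho/\lambda$, the map equals $A^{-1}(\lambda He^u)$ on $\{\lambda M<\rho\}$, and the lemma follows from (T4). ∎

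## 5. The product formula

Fix $r\in(0,\infty)\setminus\Lambda$ and put $\rho=c_Nr$. We write $\equiv$ for equality of series up to terms $t^\sigma$ with $\sigma>r$.

**Proposition 7.** *Let $\varphi$ be adapted to $(\Omega,P)$, with critical set $Z$. For all sufficiently small $\delta>0$, and then for all sufficiently large $\tau$,*
$$G(\Omega,P)\equiv\prod_{z\in Z}g_{k(z),\beta(z)} .$$
*Here $g_{k,\beta}$, with $\beta=(1+\alpha)^{N-1}$, is a series determined by the model problem*
$$-\Delta_Nu=\lambda|y|^{N\alpha}e^{-\tau q_k(y)}e^u,\qquad u\in W_0^{1,N}(B_{3\delta}(0)). \tag{8}$$
*It may depend on $r$, $\delta$ and $\tau$, but it does not depend on $\Omega$, $P$ or $\varphi$.*

*Proof.* Take $\delta$ so small that the closed balls $\overline B_{3\delta}(z)$, $z\in Z$, are disjoint and lie in $\Omega$, and that $\varphi$ has its normal form on each of them. Put
$$D=\bigcup_{z\in Z}B_{3\delta}(z),\qquad D_0=\bigcup_{z\in Z}B_\delta(z),\qquad W=\{x:\ \delta/2<\operatorname{dist}(x,Z)<2\delta\}.$$
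Fix a weight $H_0$ equal to $|x-z|^{N(\theta(z)-1)}$ on each $B_{3\delta}(z)$. Since $G$ does not depend on $h$, we may use the weight $H=H_0e^{-\tau\varphi}$.

**Step 1: a homotopy from $\Omega$ to $D$.** Let $\xi\in E^*$. For $0\le s<\infty$, let $L_s\xi\in E$ be the solution of
$$Au+s\mathbf 1_{\Omega\setminus D}\,u=\xi .$$
Let $L_\infty\xi\in W_0^{1,N}(D)\subset E$ be the solution of $-\Delta_Nu=\xi$ in $D$. Each is the unique minimizer of a strictly convex coercive functional.

The map $(s,\xi)\mapsto L_s\xi$ is continuous on $[0,\infty]\times E^*$. At finite $s$ this follows from the monotonicity in (T1). Suppose $s_j\to\infty$ and $\xi_j\to\xi$, and put $u_j=L_{s_j}\xi_j$. Testing with $u_j$ shows that $u_j$ is bounded and that $\int_{\Omega\setminus D}u_j^2\to0$. So every subsequential weak limit $u$ lies in $W_0^{1,N}(D)$. Test with $u_j-u$ and drop the nonnegative penalty term:
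$$\langle Au_j-Au,u_j-u\rangle\le\langle\xi_j-Au,u_j-u\rangle\to0 .$$
Thus $u_j\to u$ in $E$, and $u=L_\infty\xi$.

It follows that
$$T_{\lambda,s}(u)=L_s(\lambda He^u),\qquad\lambda>0,\quad s\in[0,\infty],$$
is a compact homotopy over compact parameter sets. If $\xi\ge0$, then $L_s\xi\ge0$ and $A(L_s\xi)\le\xi$. This is clear for finite $s$ and follows by continuity for $s=\infty$. So every fixed point of $T_{\lambda,s}$ is a subsolution and satisfies $-\Delta_Nu=f$ in $D$. If $s=0$, it is a solution.

**Step 2: large $\tau$ pushes the mass to $Z$.** Let $u$ be a fixed point of $T_{\lambda,s}$ with mass at most $\rho$. Let $p\in D\setminus Z$. If $s=0$, we allow any $p\in\overline\Omega\setminus Z$. Consider the constant field $X=-\nabla\varphi(p)$.

Choose $\varepsilon>0$, independently of $\tau$, $\lambda$, $s$ and $u$, so that $\overline B_{2\varepsilon}$ avoids $Z$, the equation holds in $\Omega\cap B_{2\varepsilon}$, and
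$$X\cdot\nabla\log H\ge c\tau-C\ \text{ in }\Omega\cap B_{2\varepsilon},\qquad X\cdot\nu\le0\ \text{ on }\partial\Omega\cap B_{2\varepsilon},$$
where $c>0$. The last condition uses $\partial_\nu\varphi>0$, and only when $p\in\partial\Omega$.

Apply (6) on a sphere given by Lemma 1(a). The constant in that lemma does not depend on the weight, so
$$\int_{B_\varepsilon}f\le C/\tau ,$$
with $C$ independent of $\tau$, $\lambda$, $s$ and $u$. A finite covering shows that, for all large $\tau$,
$$\int_Wf\le\omega\quad\text{for every }s, \tag{9}$$
$$\int_{\Omega\setminus D_0}f\le\omega\quad\text{if }s=0. \tag{10}$$
From now on $\tau$ is fixed.

**Step 3: confined fixed points.** Call a fixed point of $T_{\lambda,s}$ *confined* if
$$\int_\Omega f\le\rho\qquad\text{and}\qquad\int_{\Omega\setminus D_0}f\le\omega. \tag{11}$$
Take any sequence of confined fixed points, with $\mu$ and $S$ as in Section 3. The relatively open sets $W$ and $\overline\Omega\setminus\overline D_0$ cover $\overline\Omega\setminus D_0$ and avoid $P$. By (9) and (11), each has $\mu$-measure at most $\omega<\omega N^{N-1}$. Hence $S\subset D_0$, and Proposition 4 applies. It gives two facts:

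- Confined fixed points with $\lambda$ bounded away from zero are bounded in $E$.
- As $\lambda\to0$, uniformly over all $s$ and all confined fixed points,
$$\int_{\Omega\setminus D_0}f\to0,\qquad\operatorname{dist}\Big(c_N^{-1}\int_\Omega f,\ \Lambda\cap[0,r)\Big)\to0. \tag{12}$$

So for small $\lambda$, both inequalities in (11) are strict. Each confined fixed point then has a locally constant *level*, defined as the element of $\Lambda\cap[0,r)$ nearest to $c_N^{-1}\int f$.

Let $\mathcal F^\sigma_{\lambda,s}$ be the set of confined fixed points of level $\sigma$. Over any path of parameters with $\lambda>0$ small, these sets form a compact, relatively open set of fixed points. By (T4), the index of $\mathcal F^\sigma_{\lambda,s}$ is independent of $s\in[0,\infty]$ and of small $\lambda$.

The same argument applies to the model problem (8), with $\Omega=D=B_{3\delta}(0)$ and $\varphi=q_k$. Indeed, this step used (9) but not (10), and (9) needs no boundary condition on $\varphi$. We take $\tau$ large enough for the finitely many models as well. Define
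$$g_{k,\beta}=\sum_{\sigma\in\Lambda\cap[0,r)}b_\sigma t^\sigma,$$
where $b_\sigma$ is the index of the confined solutions of (8) of level $\sigma$, for small $\lambda$.

**Step 4: the two ends.** Let $s=0$. By (10), every solution of mass at most $\rho$ is confined. Choose one number $r'\le r$ in each gap of $\Lambda$ that meets $(0,r]$. For small $\lambda$, the solutions of mass at most $c_Nr'$ are exactly the confined ones of level less than $r'$. By Lemma 6, their index is $\sum_{\sigma<r'}a_\sigma$. Hence $\mathcal F^\sigma_{\lambda,0}$ has index $a_\sigma$.

Let $s=\infty$. The map $T_{\lambda,\infty}$ takes values in
$$W_0^{1,N}(D)=\prod_{z\in Z}W_0^{1,N}(B_{3\delta}(z)).$$
On this subspace it is, up to translations, the product of the solution maps of the models (8), with coefficients $\lambda e^{-\tau\varphi(z)}$. These coefficients tend to zero with $\lambda$. Outside $D$ we have $u=0$, so the mass there is $O(\lambda)$.

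Let $\mathcal F_z^{\sigma}$ be the set of confined solutions of level $\sigma$ of the model at $z$. For small $\lambda$ and $\sigma\in\Lambda\cap[0,r)$, we claim that
$$\mathcal F^\sigma_{\lambda,\infty}=\bigsqcup_{\sum_z\sigma_z=\sigma}\ \prod_{z\in Z}\mathcal F_z^{\sigma_z}.$$
A confined fixed point restricts to confined model solutions, and the levels add by (12) and the local finiteness of $\Lambda$. Conversely, by (12) for the models, an element of the right side has mass $c_N\sigma+o(1)<\rho$ and has mass $o(1)$ outside $D_0$. It is therefore confined and of level $\sigma$.

By (T4), the index of $\mathcal F^\sigma_{\lambda,\infty}$ is the coefficient of $t^\sigma$ in $\prod_zg_{k(z),\beta(z)}$. By Step 3, it equals the index $a_\sigma$ found at $s=0$. ∎

## 6. Proof of the theorem

Fix $r\in(0,\infty)\setminus\Lambda$. We apply Proposition 7 to finitely many adapted functions, choosing one $\delta$ and then one $\tau$ that work for all of them. Write $g_k=g_{k,1}$.

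**Minima.** Take $\varphi=|x|^2$ on the unit ball. By Lemma 5,
$$g_0\equiv1-t,\qquad g_{0,\beta_i}\equiv1-t^{\beta_i}.$$

**Other critical points.** For $0\le k<N$, take the adapted function on the unit ball with critical points of indices $0$, $k$ and $k+1$, and with no singular point. Then
$$1-t\equiv g_0\,g_k\,g_{k+1}.$$
The series $1-t$ is invertible, so $g_kg_{k+1}\equiv1$. By induction, $g_k\equiv(1-t)^{(-1)^k}$ for $0\le k\le N$.

**The domain $\Omega$.** Take any function adapted to $(\Omega,P)$. By Poincaré–Hopf, $\sum_{z\in Z\setminus P}(-1)^{k(z)}=\chi(\Omega)-m$. Therefore
$$G(\Omega,P)\equiv\prod_{z\in Z\setminus P}(1-t)^{(-1)^{k(z)}}\prod_{i=1}^m(1-t^{\beta_i})=(1-t)^{\chi(\Omega)-m}\prod_{i=1}^m(1-t^{\beta_i}).$$
Since $r$ is arbitrary, this proves (7).

It remains to sum the coefficients with exponent below $r$. We have $\prod_i(1-t^{\beta_i})=\sum_I(-1)^{|I|}t^{\beta_I}$. For an integer $n\ge0$, the coefficients of $1,t,\dots,t^n$ in $(1-t)^{\chi(\Omega)-m}$ add up to the coefficient of $t^n$ in $(1-t)^{\chi(\Omega)-m-1}$, which is $\binom{n-\chi(\Omega)+m}{n}$. Taking $n=k_I$ gives (2) for $r\notin\Lambda$. Both sides of (2) are locally constant in $\rho\in(0,\infty)\setminus\Sigma$, so (2) holds for every such $\rho$. ∎

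## References

1. M. Ahmedou, Z. Tang, H. Wang, *Topological degree for singular $N$-mean field equations*, arXiv:2610.20281.
2. M. Ahmedou, Z. Hu, H. Wang, L. Zhang, *Weighted barycenter sets and singular $N$-mean field equations with arbitrary exponents*, arXiv:2611.38869.
3. H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991), 1223–1253.
4. C.-C. Chen, C.-S. Lin, *Topological degree for a mean field equation on Riemann surfaces*, Comm. Pure Appl. Math. 56 (2003), 1667–1727.
5. C.-C. Chen, C.-S. Lin, *Mean field equation of Liouville type with singular data: topological degree*, Comm. Pure Appl. Math. 68 (2015), 887–947.
6. E. DiBenedetto, *$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations*, Nonlinear Anal. 7 (1983), 827–850.
7. P. Esposito, F. Morlando, *On a quasilinear mean field equation with an exponential nonlinearity*, J. Math. Pures Appl. 104 (2015), 354–382.
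8. A. Granas, J. Dugundji, *Fixed Point Theory*, Springer, 2003.
9. M. W. Hirsch, *Differential Topology*, Springer, 1976.
10. S. Kichenassamy, L. Véron, *Singular solutions of the $p$-Laplace equation*, Math. Ann. 275 (1986), 599–615; erratum, 277 (1987), 352.
11. Y. Y. Li, *Harnack type inequality: the method of moving planes*, Comm. Math. Phys. 200 (1999), 421–444.
12. G. M. Lieberman, *Boundary regularity for solutions of degenerate elliptic equations*, Nonlinear Anal. 12 (1988), 1203–1219.
13. A. Malchiodi, *Morse theory and a scalar field equation on compact surfaces*, Adv. Differential Equations 13 (2008), 1109–1129.
14. J. Milnor, *Lectures on the h-Cobordism Theorem*, Princeton University Press, 1965.
15. F. Robert, J. Wei, *Asymptotic behavior of a fourth order mean field equation with Dirichlet boundary condition*, Indiana Univ. Math. J. 57 (2008), 2039–2060.
16. J. Serrin, *Local behavior of solutions of quasi-linear equations*, Acta Math. 111 (1964), 247–302; *Isolated singularities of solutions of quasi-linear equations*, Acta Math. 113 (1965), 219–240.
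17. G. Talenti, *Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces*, Ann. Mat. Pura Appl. 120 (1979), 159–184.
18. P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984), 126–150.
19. E. Witten, *Supersymmetry and Morse theory*, J. Differential Geom. 17 (1982), 661–692.
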